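\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{subproof}{\par\noindent{\it Subproof}.\ }{\hfill$\lozenge$\par\medskip}
\DeclareMathOperator{\SForb}{S-Forb}
\DeclareMathOperator{\rat}{rat}

\title{\bf Subdivisions of acyclic digraphs in digraphs with polylogarithmic chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Havet, Lochet and Nisse showed that no constant lower bound on the chromatic number of a digraph forces a subdivision of a given oriented cycle. We show that a polylogarithmic bound forces a subdivision of every acyclic digraph. Precisely, if $H$ is acyclic, then every $n$-vertex digraph with no subdivision of $H$ has chromatic number at most $(\log n)^{2+o(1)}$ and a stable set of size at least $n/(\log n)^{1+o(1)}$. Neither of the exponents $2$ and $1$ can be lowered. When $H$ is an oriented cycle which is not directed, the largest possible chromatic number is $\Theta(\log n)$. Hence, for every digraph $H$, the largest chromatic number of an $n$-vertex digraph with no subdivision of $H$ is bounded, polylogarithmic, or equal to $n$.
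\end{abstract}

\section{Introduction}

How many colours must a digraph need before it has to contain a subdivision of a prescribed digraph $H$? For undirected graphs, the answer is a constant depending only on $H$; see Mader~\cite{Mad67}. For digraphs, whose chromatic number is that of the underlying graph, two cases are classical. If $H$ is an oriented forest, then a constant suffices, by a theorem of Burr~\cite{Bur80}. If $H$ has a directed cycle, then nothing suffices, as the transitive tournaments show. There remain the acyclic digraphs which are not forests. Cohen, Havet, Lochet and Nisse proved that a constant is enough for none of them.

\begin{theorem}[Cohen et al.~\cite{CHLN16}]\label{thm:chln}
For every $b$, the acyclic digraphs having no oriented cycle with at most $b$ blocks have unbounded chromatic number.
\end{theorem}

Subsequent work has looked for stronger hypotheses on the host digraph. With strong connectivity, large chromatic number forces subdivisions of cycles with two blocks~\cite{CHLN16,KKMP18,ZLWC26}, but it does not force three internally disjoint dipaths with the same ends~\cite{CHLL18}. Large dichromatic number forces subdivisions of all digraphs~\cite{ACH+19}. Large minimum out-degree forces subdivisions of all oriented cycles~\cite{GSS22} and, by the recent proof of Mader's conjecture~\cite{CCWW26}, of all acyclic digraphs. None of these results applies to acyclic hosts, such as those of Theorem~\ref{thm:chln}.

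Here we make no assumption on the host, and we measure by how much the undirected theorem fails. Let $\SForb(H)$ be the class of digraphs in which no subdigraph is a subdivision of $H$. Let $\chi_H(n)$ be the largest chromatic number of a member of $\SForb(H)$ with at most $n$ vertices.

\begin{problem}\label{prob:main}
Given a digraph $H$, how fast does $\chi_H(n)$ grow?
\end{problem}

The closest earlier result that we know of concerns acyclic hosts and the transitive triangle. It was stated in terms of uniquely generated posets.

\begin{theorem}[Pach and Tomon~\cite{PaTo19}]\label{thm:pt}
The largest chromatic number of an acyclic $n$-vertex digraph having no oriented cycle with two blocks is $\Theta(\log n)$.
\end{theorem}

The upper bound rests on the fact that, in such a digraph, the vertices reachable from any given vertex induce a tree. This fails as soon as cycles with two blocks are allowed. If one only forbids those in which one block is a single arc, then the chromatic number can be as large as $\Omega(n^{1/4})$, as shown by Suk and Tomon~\cite{SuTo20}.

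Our main result is that $\chi_H$ is polylogarithmic for every acyclic $H$, with an exponent independent of $H$.

\begin{theorem}\label{thm:upper}
Let $H$ be an acyclic digraph and let $\varepsilon>0$. If $n$ is large enough, then every $D\in\SForb(H)$ of order $n$ satisfies
\[
\alpha(D)\geq \frac{n}{(\log n)^{1+\varepsilon}}
\qquad\text{and}\qquad
\chi(D)\leq(\log n)^{2+\varepsilon}.
\]
\end{theorem}

The second inequality follows from the first by removing stable sets greedily, and one might expect the additional logarithm to be an artefact of this step. It is not. Let $TT_k$ denote the transitive tournament of order $k$.

\begin{theorem}\label{thm:lower}
For every integer $j\geq1$, we have $\chi_{TT_{2j+2}}(n)\geq(\log n)^{2-2^{1-j}-o(1)}$.
\end{theorem}

So $2$ is the smallest exponent valid for all acyclic digraphs. For oriented cycles we find the exact order of growth. This makes Theorem~\ref{thm:chln} quantitative and extends Theorem~\ref{thm:pt}. It also shows that the exponent $1$ in Theorem~\ref{thm:upper} is optimal for every acyclic $H$ other than a forest.

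\begin{theorem}\label{thm:cycles}
If $C$ is an oriented cycle which is not directed, then $\chi_C(n)=\Theta(\log n)$. Moreover, $\SForb(C)$ contains $n$-vertex digraphs with stability number $O(n/\log n)$.
\end{theorem}

Together with the two classical cases, these results give the following answer to Problem~\ref{prob:main}.

\begin{corollary}
Let $H$ be a digraph.
\begin{itemize}
\item If $H$ is an oriented forest, then $\chi_H(n)=O(1)$.
\item If $H$ is acyclic but not a forest, then $\Omega(\log n)\leq\chi_H(n)\leq(\log n)^{2+o(1)}$.
\item If $H$ has a directed cycle, then $\chi_H(n)=n$.
\end{itemize}
\end{corollary}

We prove Theorem~\ref{thm:cycles} in Section~\ref{sec:cycles}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. These three sections can be read independently.

\section{Definitions}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. A set of vertices is {\it stable} if it spans no arc, and $\alpha(D)$ is the largest size of a stable set of $D$. A digraph is {\it acyclic} if it has no directed cycle. Every acyclic digraph of order $k$ is a subdigraph of $TT_k$.

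A {\it walk} of length $\ell$ is a sequence $(x_0,\dots,x_\ell)$ of vertices such that every $x_{t-1}x_t$ is an arc. It is a {\it dipath} if its vertices are distinct. An {\it oriented cycle} is an orientation of an undirected cycle, and its {\it blocks} are its maximal dipaths.

A {\it subdivision} of $H$ is obtained by replacing each arc $uv$ by a dipath from $u$ to $v$, whose internal vertices are new and lie on no other such dipath. The original vertices are the {\it branch vertices}. Subdividing an oriented cycle preserves its number of blocks.

We write $[s]=\{1,\dots,s\}$. Logarithms are natural unless a base is indicated.

\section{Oriented cycles}\label{sec:cycles}

Theorem~\ref{thm:cycles} follows from the two propositions of this section. The first adapts the random construction of Pach and Tomon~\cite{PaTo19}.

\begin{proposition}
Fix $b\geq2$. For every large $n$, there is an acyclic digraph $D$ of order $n$ with $\alpha(D)=O(n/\log n)$ and no oriented cycle with at most $b$ blocks.
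\end{proposition}

\begin{proof}
Set $q=\lfloor(\log_2n)/(8b)\rfloor$ and $m=\lceil2n/q\rceil$. Take disjoint layers $V_1,\dots,V_q$ of size $m$. For $i<j$, include each arc from $V_i$ to $V_j$ independently with probability $2^{j-i}/m$.

Read an oriented cycle from one of its sources, and call the resulting sequence of layers its type. A type is determined by the set of layers of each block, so there are at most $b2^{qb}$ types with at most $b$ blocks. A cycle has as many arcs as vertices, and the factors $2^{j-i}$ multiply to at most $2^q$ along a block. So the expected number of cycles of each such type is at most $2^{qb}$. As $b4^{qb}\leq bn^{1/4}$, with probability $1-o(1)$ there are at most $n$ cycles with at most $b$ blocks.

Let $i<j$, $x=8\cdot2^{-(j-i)/2}$ and $a=\lceil xm\rceil$; note that $a\geq\sqrt n$. If $x\leq1$, the probability that some $a$-subset of $V_i$ sends no arc to some $a$-subset of $V_j$ is at most
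\[
(e/x)^{2a}\exp(-a^22^{j-i}/m)\leq\exp\bigl(a(2+j-i-8\cdot2^{(j-i)/2})\bigr)\leq e^{-a}.
\]
With probability $1-o(1)$, this happens for no pair $i<j$. Fix an outcome with both properties.

Let $x_1\geq\dots\geq x_q$ be the densities of a stable set in the layers, in decreasing order. Among any $t\geq2$ layers, two have indices differing by at least $t-1$. Hence $x_t\leq8\cdot2^{-(t-1)/2}$ for all $t$, and the stable set has size at most $28m$. Finally, delete one vertex from each cycle with at most $b$ blocks, and then further vertices until $n$ remain.
\end{proof}

For the upper bound we use two known results.

\begin{theorem}[Gishboliner, Steiner and Szab\'o~\cite{GSS22}]\label{thm:gss}
For every oriented cycle $C$, there is an integer $\kappa$ such that every digraph with minimum out-degree at least $\kappa$ contains a subdivision of $C$.
\end{theorem}

\begin{theorem}[Addario-Berry et al.~\cite{AHS+13}]\label{thm:trees}
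An acyclic digraph with chromatic number at least $p$ contains all oriented trees of order $p$.
\end{theorem}

\begin{proposition}
If $C$ is an oriented cycle which is not directed, then $\chi_C(n)=O(\log n)$.
\end{proposition}

\begin{proof}
Let $p$ be the length of $C$, and let $D\in\SForb(C)$ have order $n$. By Theorem~\ref{thm:gss}, we can order $V(D)$ so that each vertex has fewer than $\kappa$ later out-neighbours. The forward arcs form a $\kappa$-colourable digraph and the backward arcs form an acyclic one. Taking the product of two colourings, we may thus assume that $D$ is acyclic, at the cost of a factor $\kappa$.

For $Z\subseteq V(D)$ and $v\notin Z$, let $R_Z(v)$ be the set of vertices of $Z$ reachable from $v$ in $D[Z\cup\{v\}]$. Say that $Z$ is {\it $r$-absorbing} if $|R_Z(v)|\geq r$ for all $v\notin Z$. Fix an order in which each vertex comes after its out-neighbours. The stable set built greedily in this order is $1$-absorbing.

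\begin{claim}\label{cl:absorb}
If $Z$ is $r$-absorbing, then there is a set $A$ such that $\chi(D[A])\leq p$ and $Z\cup A$ is $(1+1/p)r$-absorbing.
\end{claim}
\begin{subproof}
Start with $A=\emptyset$ and scan the vertices outside $Z$ in order. Add $v$ to $A$ if, at that moment, $|R_{Z\cup A}(v)|<(1+1/p)r$. At the end, $Z\cup A$ is $(1+1/p)r$-absorbing.

If $uv$ is an arc of $D[A]$, then $v$ was already in $A$ when $u$ was scanned, so $|R_Z(u)\cup R_Z(v)|<(1+1/p)r$. Hence each of these two sets has fewer than $r/p$ elements outside the other. It follows that $R_Z(u)\cap R_Z(v)\neq\emptyset$ whenever $u$ and $v$ are the ends of an oriented path of length $p$ in $D[A]$.

Let $Q$ be the oriented path obtained from $C$ by splitting a sink into two vertices. If $D[A]$ contained $Q$, we could extend its two ends by dipaths in $Z$ until they meet, and obtain a subdivision of $C$. So $\chi(D[A])\leq p$ by Theorem~\ref{thm:trees}.
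\end{subproof}

After at most $p\log_2n+1$ applications of Claim~\ref{cl:absorb}, we have $r>n$, and so $Z=V(D)$. Therefore $\chi(D)\leq1+p(p\log_2n+1)$.
\end{proof}

\section{Acyclic digraphs without subdivisions of large transitive tournaments}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. In view of Theorem~\ref{thm:upper}, our digraphs must have large stable sets, so we bound their chromatic number by means of non-uniform weights.

An {\it $(s,c)$-weighting} of a digraph $F$ is a surjection $\pi$ from a set of size $2^s$ onto $V(F)$ such that $|\pi^{-1}(I)|\leq2^s/c$ for every stable set $I$. If $F$ has one, then $|V(F)|\leq2^s$ and $\chi(F)\geq c$, and $F$ has an $(s',c)$-weighting for every integer $s'\geq s$.

\begin{lemma}\label{lem:step}
Let $s$ be a sufficiently large power of $2$, let $1\leq c\leq s^2$, and let $k\geq2$. If some acyclic digraph $F\in\SForb(TT_k)$ has an $(s,c)$-weighting, then some acyclic digraph $F'\in\SForb(TT_{k+2})$ has a $(41s^2\log_2s,\ cs^2/2)$-weighting.
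\end{lemma}

\begin{proof}
Let $\Omega=\mathbb F_2^s$, and let $\pi:\Omega\to V(F)$ be the weighting. Let $T$ be a vector space of dimension $40s^2\log_2s$ over $\mathbb F_2$, and set $\Gamma=T\times\Omega^s\times\Omega^s$. We write the elements of $\Gamma$ as
\[
\omega=(t,y_1,\dots,y_s,z_1,\dots,z_s).
\]

A {\it level} is a pair $(i,j)\in[s]^2$; its {\it round} is $i$ and its {\it height} is $j$. We order the levels by increasing round and, within a round, by decreasing height. A {\it label} is a triple $(u,v,r)$, where $u<v$ are levels and $r\in[s^{11}]$. The first part of the next claim is the standard argument for the expansion of random Cayley graphs (see~\cite{AlRo94}).

\begin{claim}\label{cl:gen}
One can assign an element $\xi_{uvr}\in\Gamma$ to each label so that the following hold.
\begin{itemize}
\item[(a)] If $u<v$ and $X,Y\subseteq\Gamma$ both have density greater than $s^{-4}$, then $X+\xi_{uvr}$ meets $Y$ for some $r$.
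\item[(b)] Distinct sets of at most $s^2$ labels have distinct sums of $T$-components.
\end{itemize}
\end{claim}
\begin{subproof}
Choose the elements uniformly and independently. Fix $u<v$ and a non-trivial character of $\Gamma$. By Hoeffding's inequality, its average over the $\xi_{uvr}$ exceeds $s^{-4}$ in absolute value with probability at most $2e^{-s^3/2}$. Since $\log|\Gamma|=O(s^2\log s)$, with probability $1-o(1)$ this never happens. In that case, let $X$ and $Y$ have densities $x,y>s^{-4}$. By Fourier expansion and the Cauchy--Schwarz inequality, the proportion of pairs $(\omega,r)$ with $\omega\in X$ and $\omega+\xi_{uvr}\in Y$ is at least $xy-s^{-4}\sqrt{xy}>0$. This gives (a).

There are at most $s^{16s^2}$ sets of at most $s^2$ labels. Two distinct ones have the same sum in $T$ with probability $s^{-40s^2}$. So (b) also holds with probability $1-o(1)$.
\end{subproof}

We now define $F'$. For a level $u=(i,j)$ and $\omega\in\Gamma$, set
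\[
[\omega]_u=(u,t,y_1,\dots,y_s,z_1,\dots,z_{j-1},\pi(z_j)).
\]
These tuples are the vertices of level $u$. Such a vertex {\it records} $t$, all the $y$-coordinates, and $z_1,\dots,z_{j-1}$. There are two kinds of arcs.
\begin{itemize}
\item Two vertices that differ only in their last entry are joined as these entries are joined in $F$. Each level thus induces a disjoint union of copies of $F$.
\item Let $u=(i,j)<v$. Let $\phi_{uv}:\Gamma\to\Gamma$ be the identity if $v$ is in round $i$, and the map exchanging $y_i$ and $z_j$ otherwise. For every $r$ and every $\omega\in\Gamma$, add an arc from $[\omega]_u$ to $[\omega']_v$, where $\omega'=\phi_{uv}(\omega)+\xi_{uvr}$. We call it a {\it link} with label $(u,v,r)$, and we say that $(\omega,\omega')$ {\it represents} it.
\end{itemize}
Since links go to later levels, $F'$ is acyclic. By (b), each link has only one label.

\begin{claim}
$F'$ has a $(41s^2\log_2s,\ cs^2/2)$-weighting.
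\end{claim}
\begin{subproof}
Consider the map $(u,\omega)\mapsto[\omega]_u$. The size of its domain is a power of $2$, and it is at most $2^{41s^2\log_2s}$. Let $I$ be stable, and set $X_u=\{\omega\mid[\omega]_u\in I\}$. Fixing all coordinates but $z_j$, where $j$ is the height of $u$, we see that $X_u$ has density at most $1/c$. By (a) applied to $\phi_{uv}(X_u)$ and $X_v$, at most one of the sets $X_u$ has density greater than $s^{-4}$. So the preimage of $I$ has density at most $s^{-2}(1/c+s^{-2})\leq2/(cs^2)$.
\end{subproof}

\begin{claim}
$F'$ contains no subdivision of $TT_{k+2}$.
\end{claim}
\begin{subproof}
Suppose that there is one, with branch vertices $v_0,\dots,v_{k+1}$ and dipaths $Q_{a,b}$ from $v_a$ to $v_b$ for $a<b$. If $v_1$ and $v_k$ were in the same level, then all the $Q_{a,b}$ with $1\leq a<b\leq k$ would lie in one copy of $F$, which is impossible. So they are in different levels.

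Call {\it route} any dipath from $v_0$ to $v_{k+1}$. As $F'$ is acyclic, each $Q_{a,b}$ is part of a route. The $T$-components of the labels along a route add up to the difference between the $t$-coordinates of its ends. By (b), all routes therefore use the same labels. In particular they visit the same levels, and they agree on $t$ in each of them.

They also agree on every $y_i$ in each level. Indeed, $y_i$ only undergoes translations prescribed by the labels, except at the link from round $i$ to a later round, if there is one. Before that link it is determined by $v_0$, and after it by $v_{k+1}$. The definition of $\phi_{uv}$ now gives the following.
\begin{itemize}
\item[$(*)$] Suppose that the routes go from level $(i,j)$ directly to a later round, and let $(\omega,\omega')$ represent this link on some route. Then $z_j(\omega)$ and $z_j(\omega')$ depend neither on the route nor on the representation.
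\end{itemize}

Let $u_0<\dots<u_p$ be the levels visited by the routes, from that of $v_1$ to that of $v_k$, so $p\geq1$. Let $j$ be the smallest of their heights. The coordinates $z_1,\dots,z_{j-1}$ are recorded in all these levels, and the links between them only translate these coordinates. So, in each of these levels, all routes through $v_1$ agree on $z_1,\dots,z_{j-1}$, and so do all routes through $v_k$. Note also that if $u_0$ has height $j$, then $u_1$ is in a later round, since heights decrease within a round.

\smallskip
\noindent\underline{Case 1}: some $u_q$ with $q\geq1$ has height $j$. Take $q$ minimum, and consider the routes through $v_1$. Let $(\omega,\omega')$ represent the link leaving $u_0$ on such a route. Then $z_j(\omega')$ is the same for all of them. This follows from $(*)$ if $u_0$ has height $j$; otherwise $z_j$ is recorded by $v_1$ and only translated by the link. In $u_1,\dots,u_{q-1}$, the coordinate $z_j$ is recorded, and the links leaving these levels only translate it. Hence all routes through $v_1$ enter $u_q$ at the same vertex. This vertex differs from $v_1$ and lies on both $Q_{1,k}$ and $Q_{1,k+1}$, a contradiction.

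\smallskip
\noindent\underline{Case 2}: only $u_0$ has height $j$. By $(*)$, all routes leave $u_0$ from vertices with the same last entry. Hence all routes through $v_k$ leave $u_0$ from the same vertex. This vertex differs from $v_k$ and lies on both $Q_{0,k}$ and $Q_{1,k}$, a contradiction.
\end{subproof}
The last two claims prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s_0=s$ be a large power of $2$ and let $c_0=1$. The one-vertex digraph is in $\SForb(TT_2)$ and has an $(s_0,c_0)$-weighting. Let $s_{i+1}$ be the least power of $2$ which is at least $41s_i^2\log_2s_i$, and let $c_{i+1}=c_is_i^2/2$. By induction, $1\leq c_i\leq s_i^2$. So $j$ applications of Lemma~\ref{lem:step} give a member of $\SForb(TT_{2j+2})$ with at most $2^{s_j}$ vertices and chromatic number at least $c_j$. As $s\to\infty$,
\[
s_j=s^{2^j+o(1)}\qquad\text{and}\qquad c_j=s^{2^{j+1}-2+o(1)}.
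\]
Given $n$, take the largest $s$ for which $2^{s_j}\leq n$. Then $\log n=s^{2^j+o(1)}$, and the result follows.
\end{proof}

\section{The general upper bound}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. It suffices to treat $H=TT_k$, and we fix $k\geq2$ throughout.

Here is the plan. A digraph with small stability number carries a long random walk whose transition matrix is almost doubly stochastic. To a time interval $[a,b]$ we attach the amount of information needed to specify the position at time $b$, given the position at time $a$. This amount is at most about $\log n$. It is almost monotone under inclusion, and it is almost additive at any time at which the walk crosses a bottleneck between the two positions. In an interval where it is smallest relative to the length, most early positions must then be joined to most late ones without a bottleneck. Iterating this yields the branch vertices.

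Measuring the growth of the entropy of a random walk is a classical idea in the study of groups~\cite{KaVe83}. Choosing branch vertices along a walk, and joining them by well-spread random dipaths, is also the strategy of Chang et al.~\cite{CCWW26} for Mader's conjecture. Their walks can be continued for as long as needed, thanks to the out-degree condition, whereas ours have length only $(\log n)^{1+\varepsilon}$. We do not use their results.

\subsection{Definitions and tools}

\subsubsection{Barriers}

Set $\beta=6k^4$. Let $x$ and $y$ be vertices of a digraph and let $\ell\geq1$. An {\it $\ell$-barrier} from $x$ to $y$ is a sequence $(S_t)_{0<t<\ell}$ of sets of vertices such that
\begin{itemize}
\item $|S_t|\leq\beta\min\{t,\ell-t\}^4$ for all $t$, and
\item every walk $(w_0,\dots,w_\ell)$ from $x$ to $y$ has $w_t\in S_t$ for some $t$.
\end{itemize}
We say that $x$ is {\it linked} to $y$ if $x\neq y$ and, for some $\ell\geq1$, there is no $\ell$-barrier from $x$ to $y$.

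\begin{lemma}\label{lem:link}
If $v_i$ is linked to $v_j$ for all $1\leq i<j\leq k$, then $v_1,\dots,v_k$ are the branch vertices of a subdivision of $TT_k$.
\end{lemma}

\begin{proof}
Suppose that there is no $\ell$-barrier from $x$ to $y$. Set $\delta_t=\min\{t,\ell-t\}$ and $M=\beta\ell^4$. We choose $M$ walks of length $\ell$ from $x$ to $y$, one after another, with repetition allowed. At each step, let $S_t$ be the set of vertices that occupy position $t$ in at least $M/(\beta\delta_t^4)$ of the earlier walks. Then $|S_t|\leq\beta\delta_t^4$, so we can choose the next walk with $w_t\notin S_t$ for all $t$. A uniformly random member of the final list satisfies
\[
\Pr(w_t=z)\leq\frac1{\beta\delta_t^4}+\frac1M\leq\frac2{\beta\delta_t^4}
\qquad\text{for every vertex $z$ and $0<t<\ell$.}
\]

Choose such a random walk from $v_i$ to $v_j$, independently for all $i<j$. As $\sum_t\delta_t^{-2}\leq\pi^2/3$, a given vertex is internal to a given walk with probability at most $7/\beta$. For two different walks $w$ and $w'$, with corresponding values $\delta$ and $\delta'$,
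\[
\Pr(w_t=w'_{t'})\leq\frac2\beta\min\{\delta_t^{-4},(\delta'_{t'})^{-4}\}\leq\frac2\beta\,\delta_t^{-2}(\delta'_{t'})^{-2}.
\]
So they share an internal vertex with probability at most $22/\beta$. Since $7k^3/2+22k^4/8<\beta$, there is an outcome in which the walks are internally disjoint and no $v_i$ is internal to any of them. Each walk contains a dipath with the same ends, and these dipaths form the subdivision.
\end{proof}

\subsubsection{Random walks}

We use the theorem of Gallai and Milgram~\cite{GaMi60}: the vertex set of a digraph $D$ can be partitioned into at most $\alpha(D)$ dipaths.

\begin{lemma}\label{lem:regular}
For every integer $d\geq1$, every digraph $D$ of order $n$ has a spanning subdigraph $D'$ with at least $dn-d^2\alpha(D)$ arcs and with all in-degrees and out-degrees at most $d$.
\end{lemma}

\begin{proof}
Repeat $d$ times the following operation: partition the vertex set into as few dipaths as possible, and move their arcs to $D'$. After $j$ operations, $D'$ has maximum degree at most $2j$, so it is $(2j+1)$-colourable. The remaining digraph thus has stability number at most $(2j+1)\alpha(D)$, and the next operation moves at least $n-(2j+1)\alpha(D)$ arcs. Sum over $0\leq j<d$.
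\end{proof}

For the rest of the section, $D\in\SForb(TT_k)$ has order $n$, the integer $d$ is large in terms of $k$, and $D'$ is given by Lemma~\ref{lem:regular}. All walks and barriers are taken in $D'$. Let $P$ be the adjacency matrix of $D'$ divided by $d$. All row sums and column sums of all powers of $P$ are at most $1$. For $\ell\geq1$, all entries of $P^\ell$ are at most $1/d$.

Give each walk of length $L$ the measure $d^{-L}/n$, and denote this measure by $\mu$. Its total mass is $\mathbf1^{\mathsf T}P^L\mathbf1/n\leq1$. Increasing $L$ by one decreases this mass by at most $\mathbf1^{\mathsf T}(\mathbf1-P\mathbf1)/n\leq d\alpha(D)/n$. Hence
\begin{equation}\label{eq:mass}
\mu(\text{all walks of length }L)\geq1-Ld\alpha(D)/n.
\end{equation}
By the bounds on the row and column sums, the walks having a prescribed subwalk at a prescribed position have total measure at most that of the subwalk. We use this fact without further mention.

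Set $\rho=d^{-1/20}$. Let $(x_0,\dots,x_L)$ be a walk; we call $0,\dots,L$ its {\it times}. For times $a<b$, define
\[
h(a,b)=-\log P^{b-a}(x_a,x_b)\qquad\text{and}\qquad g(a,b)=h(a,b)+\rho(b-a).
\]
Thus $g(a,b)\geq h(a,b)\geq\log d\geq1$. The linear term in $g$ will absorb some error terms.

Fix once and for all an $\ell$-barrier from $x$ to $y$, for each triple $(x,y,\ell)$ that has one. A time $t$ with $a<t<b$ is a {\it cut} of $(a,b)$ if $(x_a,x_b,b-a)$ has a barrier and $x_t$ belongs to the set $S_{t-a}$ of the fixed one. Observe that if $(a,b)$ has no cut and $x_a\neq x_b$, then $x_a$ is linked to $x_b$.

Finally, a time $a$ is {\it quiet} if the sum of $1/(b-a)$ over all times $b>a$ with $x_b=x_a$ is at most $\rho$. For fixed $a<b$, the walks with $x_a=x_b$ have measure at most $\operatorname{tr}(P^{b-a})/n\leq1/d$. So, by Markov's inequality,
\begin{equation}\label{eq:quiet}
\mu(a\text{ is not quiet})\leq\frac{1+\log L}{\rho d}.
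\end{equation}

\subsection{Typical walks}

Set $E=12\log L$. A walk of length $L$ is {\it typical} if it satisfies the following conditions for all $r\geq0$ and all choices of times.
\begin{itemize}
\item[(T1)] If $t$ is a cut of $(a,b)$, then $g(a,t)+g(t,b)\leq g(a,b)+E$.
\item[(T2)] If $a\leq a_1<t_1\leq\dots\leq a_r<t_r\leq c<b$ and each $t_i$ is a cut of $(a_i,b)$, then
\[
\frac12\sum_{i=1}^rg(a_i,t_i)+g(c,b)\leq g(a,b)+E.
\]
\item[(T3)] If $a<c\leq t_1<b_1\leq\dots\leq t_r<b_r\leq b$ and each $t_i$ is a cut of $(a,b_i)$, then
\[
g(a,c)+\frac12\sum_{i=1}^rg(t_i,b_i)\leq g(a,b)+E.
\]
\item[(T4)] $h(0,L)\leq\log n+E$.
\end{itemize}
By (T2) and (T3) with $r=0$, a typical walk satisfies
\begin{equation}\label{eq:mono}
g(a',b')\leq g(a,b)+2E\qquad\text{whenever }a\leq a'<b'\leq b.
\end{equation}

\begin{lemma}\label{lem:typical}
If $d$ and $L$ are large enough in terms of $k$, then the walks of length $L$ which are not typical have measure at most $1/L$.
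\end{lemma}

\begin{proof}
Let $\sigma=(a,a_1,t_1,\dots,a_r,t_r,c,b)$ be a sequence of times ordered as in (T2), and set $t_0=a$. Define a function on walks by
\[
Y_\sigma=\exp\Bigl(\sum_{i=1}^rh(a_i,t_i)+h(c,b)-h(a,b)\Bigr)
\]
if each $t_i$ is a cut of $(a_i,b)$, and by $Y_\sigma=0$ otherwise.

\begin{claim}\label{cl:moment}
$\displaystyle\int Y_\sigma\,d\mu\leq\prod_{i=1}^r\beta(t_i-a_i)^4$.
\end{claim}
\begin{subproof}
Sum first over the positions of the walk at the times not in $\sigma$. The parts before $a$ and after $b$ contribute factors at most $1$. Each interval between consecutive times of $\sigma$ contributes an entry of a power of $P$. The factor $Y_\sigma$ cancels the entries for $[a_i,t_i]$ and $[c,b]$, and it introduces $P^{b-a}(x_a,x_b)$. So the integral is at most
\[
\frac1n\sum_{x_a,x_b}P^{b-a}(x_a,x_b)\ {\sum}'\ \Bigl(\prod_{i=1}^rP^{a_i-t_{i-1}}(x_{t_{i-1}},x_{a_i})\Bigr)P^{c-t_r}(x_{t_r},x_c).
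\]
Here $P^0$ is the identity matrix. The inner sum is over $x_{a_1},x_{t_1},\dots,x_{a_r},x_{t_r},x_c$, where $x_{t_i}$ ranges over a set of size at most $\beta(t_i-a_i)^4$ that depends only on $x_{a_i}$ and $x_b$.

Evaluate the inner sum from its last variable to its first. The variables $x_c$ and $x_{a_i}$ contribute row sums, which are at most $1$. Each $x_{t_i}$ contributes at most $\beta(t_i-a_i)^4$. Finally, the entries of $P^{b-a}$ add up to at most $n$.
\end{subproof}

Let $0<z\leq1$ and $\lambda=z^6/(4000\beta)$. We have
\[
\lambda\beta\sum_{u\geq0,\,v\geq1}v^4e^{-z(u+v)}\leq\frac{24\lambda\beta}{(1-e^{-z})^6}\leq24\lambda\beta\Bigl(\frac2z\Bigr)^6<\frac12.
\]
A sequence $\sigma$ is determined by $a$, $c$, $b$ and the numbers $u_i=a_i-t_{i-1}$ and $v_i=t_i-a_i$, whose total is at most $c-a$. Summing over all $\sigma$, of all lengths, Claim~\ref{cl:moment} therefore gives
\[
\int\sum_\sigma\lambda^re^{-z(c-a)}Y_\sigma\,d\mu\leq(L+1)^3\sum_{r\geq0}2^{-r}=2(L+1)^3.
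\]
So, outside a set of measure at most $2(L+1)^3/L^5$, the integrand is at most $L^5$. For such a walk, every $\sigma$ in which each $t_i$ is a cut of $(a_i,b)$ satisfies
\begin{equation}\label{eq:master}
\sum_{i=1}^rh(a_i,t_i)+h(c,b)\leq h(a,b)+r\log\frac{4000\beta}{z^6}+z(c-a)+5\log L.
\end{equation}

We use this for two values of $z$. First take $z=1/L$, and apply \eqref{eq:master} with $r=1$, $a_1=a$ and $c=t_1$. The three error terms add up to at most $E$. Adding $\rho(b-a)$ to both sides gives (T1).

Next take $z=\rho/2$. As $d$ is large, $\log(4000\beta/z^6)\leq\frac12\log d\leq\frac12h(a_i,t_i)$. Hence
\[
\frac12\sum_{i=1}^rh(a_i,t_i)+h(c,b)\leq h(a,b)+\frac\rho2(c-a)+E.
\]
Since $\sum_i(t_i-a_i)\leq c-a$, this gives (T2). The same argument with time reversed and $P$ transposed gives (T3), because the bounds on $P$ and on barriers are symmetric.

Finally, the walks violating (T4) with given ends have measure at most $e^{-E}/n^2$, and there are $n^2$ choices of ends. In total, we have excluded a set of measure at most $6(L+1)^3/L^5+L^{-12}\leq1/L$.
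\end{proof}

\subsection{Finding the branch vertices}

For a set $B$ of at least two times, write $g(B)=g(\min B,\max B)$. The next lemma says that $g$ must grow almost linearly. It is the only place where we use that $D\in\SForb(TT_k)$.

\begin{lemma}\label{lem:growth}
For every $\gamma\in(0,1)$, there is a constant $K=K(k,\gamma)\geq1200$ with the following property. Let $B$ be a set of at least two quiet times of a typical walk of length $L$. If $g(a,b)\geq K\log L$ for all $a<b$ in $B$, then $|B|^\gamma\leq Kg(B)$.
\end{lemma}

\begin{proof}
Set $\theta=100^{-1/(1-\gamma)}$, so that $\theta^\gamma=100\theta$ and $\theta<1/100$. Set $K=1200(4/\theta)^k$. The hypothesis implies that
\begin{equation}\label{eq:small}
E\leq\frac{\theta}{100}\,g(a,b)\qquad\text{for all $a<b$ in $B$.}
\end{equation}
For $X\subseteq B$ with $|X|\geq2$, define $\rat(X)=|X|^\gamma/g(X)$.

\begin{claim}\label{cl:onemore}
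If $\rat(X)\geq100/\theta$, then there are $a\in X$ and a set $X'\subseteq X$ of at least two times, all greater than $a$, such that $x_a$ is linked to $x_b$ for all $b\in X'$, and $\rat(X')\geq\frac\theta4\rat(X)$.
\end{claim}
\begin{subproof}
Replacing $X$ by a subset, we may assume that no subset of $X$ has a larger ratio. Set $m=|X|$ and $G=g(X)$. Then
\begin{equation}\label{eq:m}
m\geq m^\gamma\geq100G/\theta\geq100/\theta.
\end{equation}
For times $u<v$, not necessarily in $X$, set $\nu(u,v)=|X\cap[u,v]|/m$. We first show that
\begin{equation}\label{eq:low}
g(u,v)\geq(1-\theta)\,\nu(u,v)^\gamma\,G.
\end{equation}
If $Y=X\cap[u,v]$ has at most one element, then the right-hand side is at most $1$ by~\eqref{eq:m}. Otherwise, \eqref{eq:mono} and \eqref{eq:small} give $g(u,v)\geq(1-\theta)g(Y)$, and $\rat(Y)\leq\rat(X)$ gives $g(Y)\geq\nu(u,v)^\gamma G$. This proves~\eqref{eq:low}.

In the other direction, \eqref{eq:mono} and \eqref{eq:small} give, for all $a<b$ in $X$,
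\begin{equation}\label{eq:up}
g(a,b)+E\leq G+3E\leq(1-\theta)(1+2\theta)G.
\end{equation}

Let $A$ consist of the first $\lfloor\theta m\rfloor$ elements of $X$, and $Z$ of the last $\lfloor\theta m\rfloor$. Suppose that $t$ is a cut of a pair $(a,b)\in A\times Z$. By (T1), \eqref{eq:low} and \eqref{eq:up},
\[
\nu(a,t)^\gamma+\nu(t,b)^\gamma\leq1+2\theta.
\]
On the other hand, $\nu(a,t)+\nu(t,b)\geq1-2\theta$. If both $\nu(a,t)$ and $\nu(t,b)$ were at least $\theta$, then by concavity the displayed sum would be at least $\theta^\gamma+(1-3\theta)^\gamma\geq1+97\theta$. So either $\nu(a,t)<\theta$, and we call the cut {\it early}, or $\nu(t,b)<\theta$, and we call it {\it late}.

Fix $b\in Z$, and let $A_b$ be the set of those $a\in A$ for which $(a,b)$ has an early cut. We show that $|A_b|\leq\theta m/10$. We may assume that $A_b\neq\emptyset$. Let $a_1=\min A_b$. Given $a_i$, let $t_i$ be an early cut of $(a_i,b)$, and let $a_{i+1}$ be the first element of $A_b$ after $t_i$, if there is one. This produces disjoint intervals $[a_1,t_1],\dots,[a_r,t_r]$ covering $A_b$. At most $2\theta m$ elements of $X$ precede $t_r$, and at most $\theta m$ follow $b$, so $\nu(t_r,b)\geq1-3\theta$. Apply (T2) with $a=a_1$ and $c=t_r$. By \eqref{eq:low} and \eqref{eq:up}, we get
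\[
\frac12\sum_{i=1}^r\nu(a_i,t_i)^\gamma+1-3\theta\leq1+2\theta.
\]
Since $x\mapsto x^\gamma$ is subadditive,
\[
\Bigl(\frac{|A_b|}m\Bigr)^\gamma\leq\sum_{i=1}^r\nu(a_i,t_i)^\gamma\leq10\theta=\frac{\theta^\gamma}{10}\leq\Bigl(\frac\theta{10}\Bigr)^\gamma,
\]
as required. Symmetrically, by (T3), for each $a\in A$ there are at most $\theta m/10$ elements $b\in Z$ for which $(a,b)$ has a late cut.

By averaging, there is $a\in A$ such that $(a,b)$ has a cut for at most $\theta m/5$ elements $b\in Z$. Since $a$ is quiet, the number of $b\in Z$ with $x_b=x_a$ is at most $\rho(\max X-a)\leq G\leq\theta m/100$. Let $X'$ be the set of the remaining elements of $Z$. Then $x_a$ is linked to $x_b$ for all $b\in X'$. By \eqref{eq:m}, $|X'|\geq\theta m/2\geq50$, and by \eqref{eq:up}, $g(X')\leq2G$. Hence $\rat(X')\geq\frac\theta4\rat(X)$.
\end{subproof}

If $\rat(B)>K$, then we can apply Claim~\ref{cl:onemore} $k$ times in succession, starting from $X=B$. We obtain times $a_1<\dots<a_k$ such that $x_{a_i}$ is linked to $x_{a_j}$ whenever $i<j$. By Lemma~\ref{lem:link}, $D$ contains a subdivision of $TT_k$, a contradiction.
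\end{proof}

\subsection{Stable sets and colourings}

We apply Lemma~\ref{lem:growth} twice. The first application, to short walks, provides the hypothesis for the second.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $0<\eta<\min\{1,\varepsilon/5\}$. Set $\gamma=1-\eta/100$ and $K=K(k,\gamma)$, and let
\[
L=\lceil(\log n)^{1+\eta}\rceil,\qquad d=\lceil L^\eta\rceil,\qquad\ell=\lfloor d^{1/K}\rfloor.
\]
All three numbers tend to infinity with $n$. Suppose for a contradiction that $n$ is large and $\alpha(D)\leq n/(2dL)$. By~\eqref{eq:mass}, the walks of length $L$ have total measure at least $1/2$.

Consider first the walks of length $\ell$. By Lemma~\ref{lem:typical} and \eqref{eq:quiet}, outside a set of measure $o(1)$, they are typical and all their times are quiet. Moreover $g(a,b)\geq\log d\geq K\log\ell$ for all $a<b$. So Lemma~\ref{lem:growth} applies with $B=\{0,\dots,\ell\}$. Since $\ell$ grows as a positive power of $L$, we find that, outside a set of measure $o(1)$,
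\begin{equation}\label{eq:short}
g(0,\ell)\geq\ell^\gamma/K\geq(K+24)\log L.
\end{equation}

Consider now the walks of length $L$. Call {\it candidates} the multiples of $\ell$ in $[0,L-\ell]$. Let $B$ be the set of quiet candidates $a$ with $g(a,a+\ell)\geq(K+24)\log L$. By \eqref{eq:quiet} and \eqref{eq:short}, each candidate fails to be in $B$ on a set of measure $o(1)$, uniformly over the candidates. By Markov's inequality, $|B|\geq L/(2\ell)$ outside a set of measure $o(1)$. By Lemma~\ref{lem:typical}, we can thus fix a typical walk with $|B|\geq L/(2\ell)$.

For $a<b$ in $B$, \eqref{eq:mono} gives $g(a,b)\geq g(a,a+\ell)-2E\geq K\log L$. So Lemma~\ref{lem:growth}, \eqref{eq:mono} and (T4) yield
\[
\Bigl(\frac L{2\ell}\Bigr)^\gamma\leq Kg(B)\leq K(\log n+\rho L+3E).
\]
Since $\ell\leq2L^{\eta/1200}$, the left-hand side is at least $L^{1-\eta/50}$ for large $n$. Since $\log n\leq L^{1-\eta/2}$ and $\rho L\leq L^{1-\eta/20}$, the right-hand side is $O(L^{1-\eta/20})$. This is a contradiction.

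Hence there is $n_0$ such that every $D\in\SForb(TT_k)$ of order $n\geq n_0$ satisfies
\[
\alpha(D)>\frac n{2dL}\geq\frac n{(\log n)^{1+4\eta}}.
\]
This proves the first inequality of the theorem.

To colour $D$, repeatedly remove a largest stable set. As long as at least $n_0$ vertices remain, each step removes a proportion at least $(\log n)^{-1-4\eta}$ of them. Therefore $\chi(D)\leq(\log n)^{2+4\eta}+1+n_0$, which is at most $(\log n)^{2+\varepsilon}$ for large $n$.
\end{proof}

\section{Further research}

For an acyclic digraph $H$ which is not a forest, set
\[
e(H)=\limsup_{n\to\infty}\frac{\log\chi_H(n)}{\log\log n}.
\]
We have shown that $1\leq e(H)\leq2$, that the value $1$ is attained by all oriented cycles which are not directed, and that $e(TT_k)$ tends to $2$. We have not determined $e(H)$ for an individual $H$ in general.

\begin{problem}
Is $e(TT_k)<2$ for every $k$? For which digraphs $H$ is $e(H)=1$?
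\end{problem}

The $\varepsilon$ in Theorem~\ref{thm:upper} has two sources. Lemma~\ref{lem:growth} needs the strict concavity of $x\mapsto x^\gamma$, and the degree $d$ has to grow with $n$.

\begin{problem}
Let $H$ be acyclic. Does every $n$-vertex digraph in $\SForb(H)$ have a stable set of size $\Omega(n/\log n)$?
\end{problem}

\begin{thebibliography}{XX}

\bibitem{ACH+19}
P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S. Moura, and S.~Thomass\'e.
\newblock Subdivisions in digraphs of large out-degree or large dichromatic number.
\newblock {\em Electron. J. Combin.}, 26(3):P3.19, 2019.

\bibitem{AHS+13}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed, and S.~Thomass\'e.
\newblock Oriented trees in digraphs.
\newblock {\em Discrete Math.}, 313(8):967--974, 2013.

\bibitem{AlRo94}
N.~Alon and Y.~Roichman.
\newblock Random Cayley graphs and expanders.
\newblock {\em Random Structures Algorithms}, 5(2):271--284, 1994.

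\bibitem{Bur80}
S.~A. Burr.
\newblock Subtrees of directed graphs and hypergraphs.
\newblock {\em Congr. Numer.}, 28:227--239, 1980.

\bibitem{CCWW26}
Y.~Chang, Y.~Cheng, Z.~Wang, and S.~Wei.
\newblock A proof of Mader's subdivision conjecture.
\newblock arXiv:2612.22664, 2026.

\bibitem{CHLL18}
N.~Cohen, F.~Havet, W.~Lochet, and R.~Lopes.
\newblock Bispindles in strongly connected digraphs with large chromatic number.
\newblock {\em Electron. J. Combin.}, 25(2):P2.39, 2018.

\bibitem{CHLN16}
N.~Cohen, F.~Havet, W.~Lochet, and N.~Nisse.
\newblock Subdivisions of oriented cycles in digraphs with large chromatic number.
\newblock arXiv:1605.07762, 2016.

\bibitem{GaMi60}
T.~Gallai and A.~N. Milgram.
\newblock Verallgemeinerung eines graphentheoretischen Satzes von R\'edei.
\newblock {\em Acta Sci. Math. (Szeged)}, 21:181--186, 1960.

\bibitem{GSS22}
L.~Gishboliner, R.~Steiner, and T.~Szab\'o.
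\newblock Oriented cycles in digraphs of large outdegree.
\newblock {\em Combinatorica}, 42:1145--1187, 2022.

\bibitem{KaVe83}
V.~A. Kaimanovich and A.~M. Vershik.
\newblock Random walks on discrete groups: boundary and entropy.
\newblock {\em Ann. Probab.}, 11(3):457--490, 1983.

\bibitem{KKMP18}
R.~Kim, S.-J. Kim, J.~Ma, and B.~Park.
\newblock Cycles with two blocks in $k$-chromatic digraphs.
\newblock {\em J. Graph Theory}, 88(4):592--605, 2018.

\bibitem{Mad67}
W.~Mader.
\newblock Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\newblock {\em Math. Ann.}, 174:265--268, 1967.

\bibitem{PaTo19}
J.~Pach and I.~Tomon.
\newblock Coloring Hasse diagrams and disjointness graphs of curves.
\newblock arXiv:1908.08250, 2019.

\bibitem{SuTo20}
A.~Suk and I.~Tomon.
\newblock Hasse diagrams with large chromatic number.
\newblock arXiv:2001.09901, 2020.

\bibitem{ZLWC26}
R.~Zheng, J.~Lu, X.~Wang, and Y.~Chen.
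\newblock Two-block cycles and the chromatic number of strongly connected digraphs.
\newblock arXiv:2607.08664, 2026.

\end{thebibliography}
\end{document}
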